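\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Seven Products Give a Perfect Parallelepiped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sawyer and Reiter found a parallelepiped with edges $271$, $106$, $103$ in which every face diagonal and body diagonal has integer length. We give a proof of their theorem that needs no radicals, determinants or computer algebra. The parallelepiped is the unit cube measured by the quadratic form $(289x+34y+23z)^2+10080(y^2+yz+z^2-x^2)$. The second term vanishes on six of the diagonals, and each of the seven other lengths is confirmed by one small product.
\end{abstract}

\section{Introduction}
The perfect cuboid problem asks for a rectangular box in which the distance between any two vertices is an integer \cite{Guy}. A parallelepiped in $\mathbb{R}^3$ with this property, rectangular or not, is called perfect. Guy asked whether one exists, and Sawyer and Reiter \cite{SR} answered him with an example found by computer search. Their proof lists edge vectors involving three different square roots and leaves thirteen norms to direct computation, for which they supply a script. Infinite families came later \cite{SVVR,Rathbun}, but their members have rectangular faces, and the original example has none. In this note we write the squared length in that example as the square of a linear form plus a multiple of $y^2+yz+z^2-x^2$. This one formula yields both the existence of the solid and all of its lengths. The example belongs to Sawyer and Reiter, and the passage between positive definite forms and parallelepipeds goes back to Gauss; see \cite{Conway}. What we add is the decomposition of the form, which we have not seen elsewhere.

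\section{The Parallelepiped Comes from One Form}
As in \cite{SR}, the minor and major diagonals of a face are its shorter and longer ones. If a parallelepiped is spanned by $\vec u$, $\vec v$, $\vec w$, then its edges, face diagonals and body diagonals are the vectors $x\vec u+y\vec v+z\vec w$ with $x,y,z\in\{-1,0,1\}$ that have, respectively, one, two and three nonzero coefficients. Up to sign there are thirteen of them.

\begin{theorem}[Sawyer and Reiter]
Some parallelepiped in $\mathbb{R}^3$ has edges of lengths $271$, $106$, $103$, minor face diagonals of lengths $101$, $266$, $255$, major face diagonals of lengths $183$, $312$, $323$, and body diagonals of lengths $374$, $300$, $278$, $272$. In particular, it is perfect.
\end{theorem}

\begin{proof}
Put
\[
\ell=289x+34y+23z,\qquad q=y^2+yz+z^2-x^2,\qquad Q=\ell^2+10080\,q.
\]
We claim that $Q>0$ at every nonzero real triple $(x,y,z)$. This is clear if $q>0$. Otherwise $x^2\ge y^2+yz+z^2\ge\frac12(y^2+z^2)$, so $x\ne0$ and $|y|,|z|\le2|x|$. Then $|\ell|\ge(289-68-46)|x|=175|x|$, and since $q\ge-x^2$ we get $Q\ge(175^2-10080)x^2>0$.

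Completing squares therefore writes $Q$ as a sum of squares of three independent real linear forms. In other words, there are linearly independent $\vec u,\vec v,\vec w\in\mathbb{R}^3$ with
\[
\|x\vec u+y\vec v+z\vec w\|^2=Q(x,y,z).
\]
Take the parallelepiped that they span. Wherever $q=0$ the length is just $|\ell|$, so
\[
\|\vec u\pm\vec v\|=289\pm34,\quad
\|\vec u\pm\vec w\|=289\pm23,\quad
\|\vec u\pm(\vec v-\vec w)\|=289\pm11.
\]
These are the face diagonals $323$, $255$ and $312$, $266$, and the body diagonals $300$, $278$. In general a vector has length $d>0$ exactly when $(d-\ell)(d+\ell)=10080\,q$, and this settles the other seven:
\[
\begin{array}{c|r|r|r|r@{\;=\;}r}
\text{vector}&q&\ell&d&\multicolumn{2}{c}{(d-\ell)(d+\ell)}\\ \hline
\vec u&-1&289&271&-18\cdot560&-10080\\
\vec v&1&34&106&72\cdot140&10080\\
\vec w&1&23&103&80\cdot126&10080\\
\vec v-\vec w&1&11&101&90\cdot112&10080\\
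\vec v+\vec w&3&57&183&126\cdot240&30240\\
\vec u+\vec v+\vec w&2&346&374&28\cdot720&20160\\
\vec u-\vec v-\vec w&2&232&272&40\cdot504&20160
\end{array}
\]
All thirteen lengths are as stated.
\end{proof}

For comparison, in the coordinates of \cite{SR} the third row of the table is the identity
\[
\Bigl(\frac{6647}{271}\Bigr)^2+\Bigl(\frac{143754}{271}\Bigr)^2\frac{42}{4819}+66^2\,\frac{8358}{4819}=103^2.
\]
One can also avoid coordinates by applying the search criteria in \cite[Lemmas 2--4]{SR}. That route takes three identities with four squares each, four identities with seven squares each, and a Gram determinant inequality of degree six in the lengths. The proof above replaces the identities by the seven products and the determinant by the estimate $175^2>10080$. None of the thirteen lengths ever has to be squared.

\section{The Form}
The proof is complete, but it does not say where $Q$ came from. We obtained it from the lengths in \cite{SR} after noticing that
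\[
323+255=312+266=300+278=2\cdot289.
\]
Geometrically, the hexagon with vertices $\pm\vec v$, $\pm\vec w$, $\pm(\vec v-\vec w)$ is inscribed in an ellipsoid of revolution with foci $\pm\vec u$. It is classical that on such an ellipsoid the distance to a focus is an affine function of position. That is the source of $\ell$, and the hexagon is the source of $y^2+yz+z^2$. The next lemma makes this precise.

\begin{lemma}
Let $\vec u,\vec v,\vec w\in\mathbb{R}^3$ and $a>0$, and suppose that $\|\vec u+\vec p\|+\|\vec u-\vec p\|=2a$ for each $\vec p\in\{\vec v,\vec w,\vec v-\vec w\}$. Put $s=\|\vec u+\vec v\|-a$, $t=\|\vec u+\vec w\|-a$ and $N=a^2-\|\vec u\|^2$. Then
\[
\|x\vec u+y\vec v+z\vec w\|^2=(ax+sy+tz)^2+N(y^2+yz+z^2-x^2).
\]
\end{lemma}

\begin{proof}
For each of the three vectors $\vec p$, write $\|\vec u\pm\vec p\|=a\pm r$. Subtracting and adding the squares of these two equations gives $\vec u\cdot\vec p=ar$ and $\|\vec p\|^2=r^2+N$. By the first relation, the three values of $r$ are $s$, $t$ and $s-t$. By the second, the binary form $\|y\vec v+z\vec w\|^2-(sy+tz)^2$ takes the value $N$ at $(1,0)$, $(0,1)$ and $(1,-1)$, so it equals $N(y^2+yz+z^2)$. Hence
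\begin{align*}
\|x\vec u+y\vec v+z\vec w\|^2
&=(a^2-N)x^2+2ax(sy+tz)\\
&\qquad+(sy+tz)^2+N(y^2+yz+z^2),
\end{align*}
which is the stated formula.
\end{proof}

The lengths in Theorem 1 give $a=289$, $s=34$, $t=23$ and $N=18\cdot560=10080$, and so they lead to $Q$.

Three equal sums of diagonals thus reduce the example of Sawyer and Reiter to a few factorizations of $10080$, its double and its triple. We do not know how common this structure is. Do infinitely many dissimilar perfect parallelepipeds satisfy the hypothesis of Lemma 2?

\end{document}
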